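\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheoremstyle{concise}{}{}{}{}{\bfseries}{}{ }{\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{concise}
\newtheorem{definition}[theorem]{}

\def\R{\mathbb{R}} \def\Z{\mathbb{Z}} \def\M{\mathcal{M}}
\def\x{\times} \def\but{\setminus} \def\emptyset{\varnothing}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Dichotomial 5-spheres and prohibited minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cell complex is {\it dichotomial} if its cells, viewed as sets of vertices, are
closed under taking complements.
Melikhov proved that for $n\ne2$ the $n$-skeleton of a $(2n+1)$-dimensional
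dichotomial complex is minor-minimal among cell complexes that do not embed in $S^{2n}$.
We prove this in the remaining case $n=2$, where the van Kampen obstruction is incomplete.
We also show that there are only finitely many dichotomial complexes of dimension $5$,
which is the first open case of his finiteness problem.

On the other hand, we disprove his conjectural higher-dimensional Kuratowski theorem in
every dimension $n\ge2$: there are infinitely many $(n-1)$-connected $n$-dimensional
cell complexes that do not embed in $S^{2n}$ while all their proper minors do.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}[Reading guide]
This section recalls the background and states the results that we quote.
The Main Theorem is in \S\ref{main}.
Its three parts are proved in \S\ref{spheres}, \S\ref{finite} and \S\ref{infinite}.
The last of these sections can be read directly after \S\ref{tools}.
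\end{definition}

\begin{definition}[Conventions]
Complexes are finite, polyhedra are compact, and maps are piecewise linear; for
general position and regular neighborhoods see \cite{RS}.
A {\it cell complex} is a regular CW complex whose closed cells are PL balls.
We identify it with its poset of nonempty cells.
An order-preserving map $f$ of cell complexes induces a simplicial map $|f|$ of
their barycentric subdivisions.
In a $2$-dimensional {\it CW complex}, the $2$-cells are attached along arbitrary
closed edge paths.
A {\it detour} in such a path is a subpath that runs along some edges and then returns
along the same edges.
If $\rho$ is a maximal cell of $X$, then $X-\rho$ is $X$ without the interior of $\rho$.
The quotient $X/Z$ by a subpolyhedron is given a PL structure by replacing a regular
neighborhood of $Z$ with the cone over its frontier.
\end{definition}

\subsection{Minimal non-embeddable complexes}

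By the theorems of Kuratowski and Wagner, $K_5$ and $K_{3,3}$ are the only minor-minimal
non-planar graphs.
Their classical analogues in dimension $n$ are the $n$-skeleton of the $(2n+2)$-simplex,
and the $n$-dimensional joins of such skeleta.
These do not embed in $S^{2n}$, but their proper subcomplexes do
\cite{vK}, \cite{Fl}, \cite{Gr}; Schild \cite{Sch} extended this to joins of self-dual
simplicial complexes.

For $n\ge2$ there are infinitely many non-embeddable $n$-polyhedra whose proper
subcomplexes embed (Zaks \cite{Za}, Ummel \cite{Um}).
Nevo \cite[Proposition 6.5]{Ne} obtained the same conclusion for his simplicial minors.
Melikhov \cite[\S1.3]{Me} pointed out that such examples are not $(n-1)$-connected.
He constructed infinitely many $(n-1)$-connected ones, but all of these have a common
non-embeddable cell-like image.
This led him to the following notion.

A map of polyhedra is {\it cell-like} if its point-inverses are contractible, and
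{\it collapsible} if they are collapsible.
Cell-like maps are closed under composition, and they restrict to homotopy equivalences
over all subpolyhedra of the target.
A cell complex $L$ is an {\it $h$-minor} of a cell complex $K$ if there are a subcomplex
$M\subset K$ and an order-preserving map $f\colon M\to L$ with $|f|$ cell-like.
It is {\it proper} if it is not isomorphic to $K$; in that case it has fewer cells.
Part (a) of the next theorem rests on work of Cohen \cite{Co}.

\begin{theorem}[{\cite[1.15, 1.17]{Me}}]\label{quotients}
Let $X\subset S^m$ be a polyhedron and $g\colon X\to Y$ a map.

(a) If $g$ is collapsible, then $Y$ embeds in $S^m$.
Also $X/Z$ embeds in $S^m$ for every collapsible $Z\subset X$.

(b) If $g$ is cell-like and $m\ge\dim X+3$, then $Y$ embeds in $S^m$.
\end{theorem}

\subsection{$2$-Complexes in the $4$-sphere}

The case $n=2$ presents two difficulties.
Vanishing of the van Kampen obstruction does not imply embeddability \cite{FKT}, and
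Theorem \ref{quotients}(b) is not available.
So embeddings have to be constructed by hand.
Van der Holst \cite{Ho} and Georgakopoulos and Winter \cite{GW} did this for complexes
obtained by filling all circuits of a graph.
In particular, it is shown in \cite{GW} that the graphs of the Heawood family are
minor-minimal among graphs whose filled complex does not embed in $S^4$.
That result concerns minors of the graph, and does not address the deletion of a single
$2$-cell.
We shall use two of their operations.

\begin{lemma}[Georgakopoulos--Winter {\cite[\S\S3.2, 3.4]{GW}}]\label{cloning}
Embeddability of a $2$-dimensional CW complex in $S^4$ is preserved by attaching
a second $2$-cell along the attaching path of an existing one, and by inserting a detour
in an attaching path.
\end{lemma}

The second operation is their rerouting from a vertex to an edge traversed twice,
applied once for each edge of the detour.

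\section{Main results}\label{main}

\subsection{Dichotomial spheres}

Let $B$ be a cell complex with vertex set $V$, in which $\sigma$ is a face of $\tau$
whenever all vertices of $\sigma$ lie in $\tau$.
We may then identify cells with subsets of $V$.
Following \cite[\S3.1]{Me}, we call $B$ {\it dichotomial} if
$\bar\sigma:=V\but\sigma$ is a cell for every cell $\sigma$.
An $m$-dimensional dichotomial complex is a PL sphere \cite[Theorem 2.4(ii)]{Me}, and
is called a {\it dichotomial $m$-sphere}.
Complementation reverses the order, so $\dim\bar\sigma=m-\dim\sigma$.
A subcomplex is {\it self-dual} if it contains exactly one cell of each pair
$\sigma,\bar\sigma$.

Let $\M_n$ be the set of isomorphism classes of $(n-1)$-connected $n$-dimensional cell
complexes that do not embed in $S^{2n}$, but whose proper $h$-minors all do.
The main theorem of \cite{Me} places the $n$-skeleta of dichotomial $(2n+1)$-spheres in
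$\M_n$ for $n\ne2$.
For $n=2$ it says that the skeleton does not embed, and that its proper $h$-minors have
zero van Kampen obstruction.
Dichotomial spheres of dimension at most $4$ are classified in \cite{Me}.
Problem 2.11 there asks whether their number is finite in each dimension $m\ge5$, and
Conjecture 2.3 asserts that every $\M_n$ is finite.

\begin{theorem}[Main Theorem]\label{mainthm}
(a) For every $n\ge1$, including $n=2$, the $n$-skeleton of a dichotomial
$(2n+1)$-sphere belongs to $\M_n$.

(b) Up to isomorphism there are only finitely many dichotomial $5$-spheres.

(c) The set $\M_n$ is infinite for every $n\ge2$.
\end{theorem}

In (a) only the case $n=2$ is new.
Parts (a) and (b) both rest on the fact that in dimension $5$ every cell meets every
$2$-cell in a connected set (Lemma \ref{arcs}).

\subsection{Prohibited minors}

Part (c) is a consequence of the following result, which does not refer to cell
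structures.

\begin{theorem}\label{family}
For all $n\ge2$ and $k\ge2$ there is an $n$-polyhedron $P^n_k$, homotopy equivalent to
a wedge of $2^{n-2}(2k+18)$ spheres of dimension $n$, such that

(i) $P^n_k$ does not embed in $S^{2n}$;

(ii) every cell-like image of a proper subpolyhedron of $P^n_k$ embeds in $S^{2n}$.
\end{theorem}

\begin{proof}[Proof of Main Theorem (c)]
Triangulate $P^n_k$, and among its non-embeddable $h$-minors choose one, $K_k$, with
the fewest cells.
All proper $h$-minors of $K_k$ embed.
By (ii), $|K_k|$ is a cell-like image of the whole of $P^n_k$, and so has the same
homotopy type.
Hence $K_k\in\M_n$, and the $K_k$ have different Betti numbers.
\end{proof}

The conjecture therefore cannot be repaired by varying the class of cell complexes or
of cell-like maps.
Any list of non-embeddable polyhedra that contains a cell-like image of a subpolyhedron
of each $P^n_k$ has infinitely many homotopy types.

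Our proof of (b) does not classify the dichotomial $5$-spheres, and it does not extend
to higher dimensions.
The following remains open.

\begin{problem}[Melikhov]
Is the number of dichotomial $m$-spheres finite for $m\ge6$?
\end{problem}

\section{Embeddings}\label{tools}

\begin{lemma}\label{collar}
Let $\rho$ be an $n$-cell of an $n$-dimensional cell complex $X$, or of a CW complex if
$n=2$.
If $X-\rho$ embeds in $S^{2n}$, then so does every subpolyhedron of $X$ that misses an
interior point of $\rho$.
\end{lemma}

\begin{proof}
Extend the embedding to a general position map of $X$.
It has finitely many double points, so it embeds a small regular neighborhood of
$X-\rho$.
This neighborhood is homeomorphic to the complement of any small open ball in $\rho$.
\end{proof}

When $A$ is the $1$-skeleton, the next lemma is the two-vertex theorem of
\cite[\S3.3]{GW}.
The idea of coning on both sides of $S^3$ and then contracting two edges is taken from
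there.

\begin{lemma}\label{apex}
Let $X$ be a $2$-dimensional CW complex and $A$ a subcomplex that embeds in $S^3$.
Suppose that the $2$-cells outside $A$ are divided into two (possibly empty) families,
that the cells of each family have a common vertex, and that every edge lying on cells
of both families is in $A$.
Then $X$ embeds in $S^4$.
\end{lemma}

\begin{proof}
We may assume that $A$ contains all vertices.
Write $X=X_+\cup X_-$, where $X_+\cap X_-=A$ and $X_\pm$ contain the two families.
Let $\Gamma_\pm$ be the $1$-skeleton of $X_\pm$ and $q_\pm$ the common vertex of
its family.
Attach a new edge $q_\pm q'_\pm$, and insert one detour along it in the attaching path
of each cell of that family.
Contracting the two new edges gives back $X$.
So by Theorem \ref{quotients}(a) it suffices to embed the modified complex.
It equals $A\cup Y_+\cup Y_-$, where $Y_\pm$ consists of $\Gamma_\pm$, the new edge and
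the modified cells.
Each modified cell passes through $q'_\pm$ exactly once.
Hence $Y_\pm$ is the union of a regular neighborhood of $\Gamma_\pm$ and the cone from
$q'_\pm$ over the frontier of this neighborhood.

Put $A$ in $S^3\x0\subset S^3\x\R\subset S^4$, and choose $\varphi\colon S^3\to[0,1]$
vanishing exactly on the $1$-skeleton $A^{(1)}$.
The closures $B_\pm$ of the sets $\{(x,t):\pm t\ge\varphi(x)\}$ are $4$-balls.
They meet $A$ and each other exactly in $A^{(1)}$.
Extend the inclusion of $A^{(1)}$ to embeddings $\Gamma_\pm\subset\partial B_\pm$.
Extend these to general position maps $Y_\pm\to B_\pm$ that send
$Y_\pm\but\Gamma_\pm$ to the interior.
These maps have finitely many double points.
So the preimage of a thin derived collar of $\partial B_\pm$ is an embedded regular
neighborhood of $\Gamma_\pm$, whose frontier lies on the inner boundary of the collar.
Coning off this frontier in the remaining ball embeds $Y_\pm$ in $B_\pm$.
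\end{proof}

\begin{lemma}\label{core}
Let $Z$ be a contractible but non-collapsible subpolyhedron of a $2$-dimensional CW
complex $X$.
Then $Z$ collapses onto the union of a graph and a nonempty union $Z_0$ of closed
$2$-cells of $X$, where $Z_0$ has no free edges.
\end{lemma}

\begin{proof}
Triangulate so that $Z$ and the cells of $X$ are subcomplexes.
Collapse triangles of $Z$ through free edges for as long as possible.
Some triangle survives, for otherwise we reach a tree.
An open $2$-cell is a connected surface and is open in $X$.
So if one of its triangles survives, then all of them do.
\end{proof}

\section{Minors of dichotomial 5-spheres}\label{spheres}

Throughout \S\ref{spheres} and \S\ref{finite}, $B$ is a dichotomial $5$-sphere with
vertex set $V$ and $2$-skeleton $K$.
The following facts will be used repeatedly.
\begin{itemize}
\item Every cell is an induced subcomplex.
In particular the $1$-skeleton is a simple graph, and $2$-cells are bounded by induced
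circuits.
\item The cells disjoint from $\sigma$ are exactly the faces of $\bar\sigma$.
\item A cell of dimension $\ge2$ has at least three facets, since with only two it would
have the same vertices as each of them.
Dually, every vertex lies on at least three edges, and every edge on at least three
$2$-cells.
\end{itemize}
Adjoin $\emptyset$ and $V$ to the poset $B$, with dimensions $-1$ and $6$.
Since $B$ is a PL sphere, we have the Euler relations
\begin{equation}\label{euler}
\sum_{\alpha\subset\tau\subset\beta}(-1)^{\dim\tau}=0\qquad\text{for all }\alpha\ne\beta.
\end{equation}

\subsection{Intersections of cells}

\begin{lemma}\label{arcs}
If $C$ is a $2$-cell and $\tau$ is any cell of $B$, then $\tau\cap C$ is empty, or is
$C$, or is a path (possibly a vertex) in $\partial C$.
\end{lemma}

\begin{proof}
If $\tau\cap C$ is neither empty nor $C$, let $w(\tau)+1$ be its number of components.
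Otherwise let $w(\tau)=0$.
Complementary subsets of a circuit have equally many components, so
$w(\tau)=w(\bar\tau)$.
Since $\partial C$ is induced, $w$ vanishes on vertices and edges, and hence on their
complements.
Thus $w$ is a nonnegative function supported on $2$-cells and $3$-cells.

Write $[\,\cdot\,]$ for the indicator of a condition.
Counting the vertices $v$ and the edges $e$ of $C$ that are disjoint from $\tau$ gives
\[
w(\tau)=\sum_{v\in C}[\tau\subset\bar v]-\sum_{e\subset C}[\tau\subset\bar e]-1
+[\tau\subset\bar C]+[C\subset\tau].
\]
Let $\rho$ be a vertex or an edge.
Multiply by $(-1)^{\dim\tau}$ and sum over all $\tau\supset\rho$.
Each term except the last contributes $0$ by \eqref{euler}.
For the last one, inclusion--exclusion gives
$[\rho\subset\tau]=\sum_{\rho'\subset\rho}(-1)^{|\rho'|}[\tau\subset\bar\rho']$.
Every subset $\rho'$ of $\rho$ is a cell or is empty, and $\bar\rho'\ne C$.
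So this term also contributes $0$ by \eqref{euler}.

Therefore the $2$-cells containing $\rho$ have the same total value of $w$ as
the $3$-cells containing $\rho$.
Add these equalities over all edges $\rho$, and subtract them over all vertices $\rho$.
A $2$-cell has as many edges as vertices.
A $3$-cell $D$ with $\phi(D)$ facets has $\phi(D)-2$ more edges than vertices.
Hence
\[
0=\sum_{\dim D=3}w(D)\,(\phi(D)-2).
\]
Since $\phi(D)\ge3$, the function $w$ vanishes on $3$-cells, and so everywhere.
\end{proof}

In the boundary of a simplex, the complex $E_\sigma$ below is the join
$\partial\sigma*\partial\bar\sigma$.
This sphere is used in the proof of Schild's theorem in \cite[1.12]{Me}.

\begin{proposition}\label{equator}
For every cell $\sigma$ of $B$, the subcomplex $E_\sigma$ of all cells containing
neither $\sigma$ nor $\bar\sigma$ is a PL $4$-sphere.
\end{proposition}

\begin{proof}
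We may assume that $\dim\sigma\le2$.
Complementation is an anti-isomorphism of $E_\sigma$ with the poset $\Pi$ of cells that
meet both $\sigma$ and $\bar\sigma$.
So it suffices to realize $\Pi$ as the poset of cells of a $4$-sphere.

Let $N$ be the second derived neighborhood of $\sigma$ in $B$; it is a $5$-ball.
The cells not in $\Pi$ are disjoint from $\partial N$.
For $\tau\in\Pi$, the subcomplex $\tau\cap\sigma$ of $\partial\tau$ is collapsible; when
$\dim\sigma=2$ this is Lemma \ref{arcs}.
Hence its regular neighborhoods $N\cap\tau$ in $\tau$ and $N\cap\partial\tau$ in
$\partial\tau$ are balls.
The second is a codimension zero ball in the boundary of the first.
The closure of its complement in that boundary is $\partial N\cap\tau$.
This is therefore a ball of dimension $\dim\tau-1$, with boundary
$\partial N\cap\partial\tau$.
These balls make $\partial N$ a cell complex with poset $\Pi$.
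\end{proof}

\begin{corollary}\label{subcomplexes}
Every proper subcomplex of a self-dual subcomplex of $B$ embeds in $S^4$.
This applies in particular to the proper subcomplexes of $K$.
\end{corollary}

\begin{proof}
It omits a maximal cell $\sigma$ of the self-dual subcomplex, and so lies in $E_\sigma$.
\end{proof}

\subsection{Proof of Main Theorem (a)}

The complex $K$ is simply connected, and it does not embed in $S^4$ by
\cite[Theorem 2.4(iii$'$)]{Me}.
Let $M\subset K$ be a subcomplex and $f\colon M\to L$ an order-preserving map with $|f|$
cell-like.
We show that either $L$ embeds in $S^4$, or $M=K$ and $f$ is an isomorphism.

For a cell $\lambda$ of $L$, let $L_\lambda$ be the subcomplex of cells not containing
$\lambda$.
All $2$-cells outside $L_\lambda$ have a common vertex.
So by Lemma \ref{apex}, $L$ embeds in $S^4$ as soon as some $L_\lambda$ embeds in $S^3$.

\smallskip
{\it Case 1: $|f|$ is not collapsible.}
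By Lemma \ref{core}, $f$ sends all faces of some $2$-cell $C$ to one cell $\lambda$.
Then $f^{-1}(L_\lambda)$ lies in the $2$-sphere $\partial\bar C$.
Contractible subpolyhedra of a $2$-sphere are collapsible.
So $L_\lambda$ embeds in $S^2$ by Theorem \ref{quotients}(a).

\smallskip
{\it Case 2: $|f|$ is collapsible, and $M\ne K$.}
Apply Corollary \ref{subcomplexes} and Theorem \ref{quotients}(a).

\smallskip
{\it Case 3: $|f|$ is collapsible, $M=K$, and both ends of some edge $e$ go to one
cell $\lambda$.}
Then $f^{-1}(L_\lambda)$ lies in the $3$-sphere $\partial\bar e$.
So $L_\lambda$ embeds in $S^3$ by Theorem \ref{quotients}(a).

\smallskip
{\it Case 4: $M=K$, and adjacent vertices have distinct images.}
The preimage of a vertex of $L$ is a connected subcomplex without edges.
So it is a single vertex.

We claim that no edge $e=uv$ goes to a $2$-cell $\lambda$.
Let $K_e$ consist of the cells of $K$ not containing $e$.
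It is the $2$-skeleton of $\bar u\cup\bar v$, a union of two balls meeting in the ball
$\bar e$.
So $H_1(K_e)=0$, and $H_2(K)\to H_2(K,K_e)$ is onto.
The target has rank at least $2$, because $e$ lies on at least three $2$-cells.
But if $f(e)=\lambda$, then $f^{-1}(L_\lambda)\subset K_e$, and this map factors through
\[
H_2(K,f^{-1}(L_\lambda))\cong H_2(L,L_\lambda)\cong\Z.
\]
This proves the claim.
It follows that no vertex goes to a $2$-cell either.

Suppose that a vertex $v$ goes to an edge $\lambda$.
Then all edges at $v$ go to $\lambda$, so the neighbors of $v$ go to the two ends of
$\lambda$.
Thus $v$ has at most two neighbors, which is impossible.

So $f$ is a bijection on vertices.
It sends edges to edges, injectively because the graph of $K$ is simple.
It then sends each $2$-cell $C$ to a $2$-cell bounded by the circuit $f(\partial C)$,
again injectively.
Since $f$ is onto, it is an isomorphism. \qed

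\section{Finiteness in dimension 5}\label{finite}

We assign lengths to the edges of $B$ so that all $2$-cells have the same perimeter.
A counting argument shows that a large dichotomial $5$-sphere contains two long paths
joined by many edges.
A local argument then rules this out.

\subsection{Lengths of edges}

Let $n_i$ be the number of $i$-cells of $B$, and put $r=n_0-n_1+n_2-3$.
If the edge $e$ lies on $t_e$ two-dimensional cells, define its {\it weight} and its
{\it length} by
\[
a_e=t_e-2,\qquad z_e=\frac r2-a_e .
\]
The length of a subgraph is the sum of the lengths of its edges.

\begin{lemma}\label{lengths}
(a) The weights of the edges at each vertex add up to $r$.

(b) The boundary of each $2$-cell has length $r$.

(c) $\sum_e a_ez_e=r(r+3)$.

(d) The numbers $a_e$ and $z_e$ are positive integers, and every path joining the ends
of $e$ has length at least $z_e$.
\end{lemma}

\begin{proof}
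(a) Let the vertex $v$ lie on $d_v$ edges and on $s_v$ two-dimensional cells.
By complementation it lies on $n_2-s_v$, $n_1-d_v$ and $n_0-1$ cells of dimensions $3$,
$4$ and $5$.
So \eqref{euler}, applied to $v\subset V$, gives $2s_v=r+2d_v$.
Also $\sum_{e\ni v}t_e=2s_v$.

(b) Let $\phi$ be the number of $2$-cells disjoint from the $2$-cell $C$.
By Lemma \ref{arcs}, each of the other $n_2-1-\phi$ cells meets $C$ in a path.
Hence
\[
n_2-1-\phi=\sum_{v\in C}s_v-\sum_{e\subset C}t_e
=\sum_{v\in C}(d_v-2)+\sum_{e\subset C}z_e .
\]
Euler's formula for $\partial\bar C$ gives $\phi=2-n_0+n_1-\sum_{v\in C}(d_v-2)$.
Substituting this proves (b).

(c) By (a), $\sum a_e=rn_0/2$, and so $\sum z_e=r(n_1-n_0)/2$.
By (b), $\sum z_e(a_e+2)=rn_2$.
Subtract twice the second equality from the third.

(d) We know that $a_e\ge1$.
Let $\Lambda_v$ be the space of rational $2$-cycles of $K$ that avoid $v$.
These are the $2$-cycles of the ball $\bar v$, so
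\[
\dim\Lambda_v=(n_0-1)-(n_1-d_v)+(n_2-s_v)-1=\frac r2+1 .
\]
For an edge $e=uv$, the space $\Lambda_u\cap\Lambda_v$ consists of the $2$-cycles of the
$3$-sphere $\partial\bar e$.
This sphere has $t_e$ facets, so the space has dimension $t_e-1$.
Thus $z_e$ is the codimension of $\Lambda_u\cap\Lambda_v$ in $\Lambda_u$.
Such codimensions satisfy the triangle inequality.
Finally, the boundary of a $3$-cell of $\bar u$ that contains $v$ lies in
$\Lambda_u\but\Lambda_v$, so $z_e\ge1$.
\end{proof}

Since $\max(a_e,z_e)\ge r/4$, part (c) gives
\begin{equation}\label{min}
n_1\le\sum_e\min(a_e,z_e)\le4(r+3).
\end{equation}
The poset $B$ is a family of subsets of $V$, and $|V|\le n_1$.
So to prove (b) of the Main Theorem it suffices to bound $r$.
From now on we assume that $r$ is sufficiently large, and derive a contradiction.
All implied constants are absolute.

\subsection{Rails and chords}

Call an edge {\it light} if $a_e<r/10$, and {\it short} if $z_e<r/10$.
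Call a vertex {\it regular} if two of its edges are short and all the others are light.
A {\it chord} is a light edge with at least one regular end.
Let $S$ be the spanning subgraph formed by the edges that are not chords.

Chords have length greater than $2r/5$, so a $2$-cell contains at most two of them.
If it contains two, $f$ and $g$, then the rest of its boundary consists of two
(possibly trivial) paths in $S$, of total length
\begin{equation}\label{twochords}
r-z_f-z_g=a_f+a_g .
\end{equation}
At a regular vertex $v$ with short edges $e,e'$, Lemma \ref{lengths}(a) gives
\begin{equation}\label{regular}
\sum_{\text{chords }f\ni v}a_f=z_e+z_{e'} .
\end{equation}

\begin{lemma}\label{rails}
There are an absolute constant $c>0$, paths $R$ and $R'$ of length at most $r/5$ whose
interior vertices are regular and distinct, and chords $f_i=u_iw_i$ for
$1\le i\le s$, where $s\ge cr$, with the following properties.
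\begin{itemize}
\item The vertices $u_1,\dots,u_s$ are distinct and lie in this order, from left to
right, in the interior of $R$. The same holds for $w_1,\dots,w_s$ and $R'$.
\item Each $f_i$ is the only chord of a $2$-cell $X_i$, which contains the part of $R$
to the left of $u_i$ and the part of $R'$ to the right of $w_i$.
\end{itemize}
\end{lemma}

\begin{proof}
{\it Step 1: $S$ has bounded complexity.}
By \eqref{min}, only $O(1)$ edges are neither light nor short.
Suppose that all edges at $v$ are light or short, and that the number of short ones is
not $2$.
By Lemma \ref{lengths}(a), the total weight of the light ones and the total length of
the short ones differ by at least $r/2$.
So by \eqref{min} there are only $O(1)$ irregular vertices.
Each of them has degree $O(1)$ in $S$, because it lies on at most $10$ edges that are
not light.
Regular vertices have degree $2$ in $S$.
Hence $S$ has $n_0+O(1)$ edges, all but $O(1)$ of them short, and its length is $O(r)$.

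Thus $O(1)$ components of $S$ have length greater than $r/2$.
Cut them at the irregular vertices and at $O(1)$ further vertices into $O(1)$ paths,
called {\it rails}, each of which is a single edge or has length at most $r/5$.
By Lemma \ref{lengths}(d), no chord joins two interior vertices of one rail.

{\it Step 2: many $2$-cells have exactly one chord.}
Let $\alpha$ be the total weight of the chords, and $\lambda$ the total length of the
short edges.
Summing \eqref{regular} over the regular vertices gives $\alpha\le2\lambda$.
By Lemma \ref{lengths}(c),
\[
r(r+3)\ge\frac{2r}5(\alpha+\lambda)\ge\frac{3r}5\,\alpha ,
\]
so $\alpha\le\frac53(r+3)$.
Let $m_j$ be the number of $2$-cells with exactly $j$ chords.
The number of chords is $n_1-n_0+O(1)$, so
\[
2m_0+m_1=2n_2-\sum_{\text{chords }f}(a_f+2)=2r-\alpha+O(1)\ge\frac r3-O(1).
\]
A $2$-cell with at most one chord meets $S$ in a path or a circuit of length greater
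than $r/2$, which is therefore covered by rails.
In particular $m_0=O(1)$, and $m_1\ge r/3-O(1)$.

{\it Step 3: choosing the rails.}
Sort the $2$-cells with one chord according to their paths in $S$.
We record which rails the path contains entirely, which rails (at most two) it contains
partly, and from which end it enters the latter.
There are $O(1)$ classes, so one of them has at least $cr$ members.
Since $2$-cells are induced, none of these paths contains another one.
So the class has two partial rails $R$ and $R'$.
Orient them so that the paths contain a left part of $R$ and a right part of $R'$.
As no path contains another, their ends on $R$ and on $R'$ are distinct and come in
the same order.
\end{proof}

For $i<j$, let $\ell(i,j)$ be the total length of the segments $R[u_i,u_j]$ and
$R'[w_i,w_j]$.
Call a $2$-cell through $f_i$ {\it tight} if it has a second chord with an end in
$R[u_{i-1},u_{i+1}]$ or in $R'[w_{i-1},w_{i+1}]$.
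By \eqref{twochords} and \eqref{regular}, its two paths in $S$ have total length at most
$2\ell(i-2,i+2)$.

\begin{lemma}\label{tight}
For $2\le i\le s-3$, at least one of $f_i$, $f_{i+1}$ lies on a tight $2$-cell.
\end{lemma}

\begin{proof}
A $2$-cell through $f_i$ that is not tight runs along $R$ from $u_i$ past $u_{i-1}$ or
$u_{i+1}$, and similarly along $R'$.
It is induced, so it does not contain both ends of $f_{i-1}$ or both ends of $f_{i+1}$.
Hence it is either {\it positive}, containing $u_{i-1}$ and $w_{i+1}$, or
{\it negative}, containing $u_{i+1}$ and $w_{i-1}$.
The cell $X_i$ is positive.

We claim that if $f_{i+1}$ lies on a negative cell $W'$, then $f_i$ lies on at most one
negative cell $W$.
Both cells contain $u_{i+1}$ and $w_i$, whereas $w_{i+1}\notin W$ and $u_i\notin W'$.
By Lemma \ref{arcs}, $W\cap W'$ is a path.
So $W$ contains the arc of $\partial W'$ from $u_{i+1}$ to $w_i$ that avoids $w_{i+1}$.
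Then $\partial W$ is the union of this arc, $f_i$ and $R[u_i,u_{i+1}]$, which proves
the claim.
Interchanging $R$ and $R'$ gives the same statement for positive cells.

So each of $f_i$, $f_{i+1}$ lies on exactly one positive cell.
Every edge lies on at least three $2$-cells.
If $f_i$ lies on no tight cell, it therefore lies on two negative ones.
Then $f_{i+1}$ lies on no negative cell, and hence on a tight one.
\end{proof}

\subsection{Proof of Main Theorem (b)}

We have $\ell(1,s)\le2r/5$ and $s\ge cr$.
By averaging, the middle third of $\{1,\dots,s\}$ contains a block $[i_0,i_1]$ of
$\lfloor\sqrt r\rfloor$ consecutive indices with $\ell(i_0,i_1)=O(\sqrt r)$.
Call $R[u_{i_0},u_{i_1}]\cup R'[w_{i_0},w_{i_1}]$ the {\it window}.
Edges have length at least $1$, so the window is at distance at least $cr/4$, along
the rails, from the ends of $R$ and $R'$.

Call a $2$-cell a {\it rectangle} if it consists of two chords, a segment of $R$ and
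a segment of $R'$; the segments may be single vertices.
From \eqref{twochords} and \eqref{regular} we obtain:
\begin{itemize}
\item[($*$)] If a $2$-cell has one chord joining the interiors of the two parts of the
window, and a second chord with an end in the interior of the window, then it is
a rectangle.
\end{itemize}

Divide the block into five equal parts.
By averaging again, the first part contains indices $i-2,\dots,i+3$ with
$\ell(i-2,i+3)=O(1)$.
So Lemma \ref{tight} gives a rectangle $W_1$ through $f_i$ or $f_{i+1}$ whose segments
have length $O(1)$.
In the same way we find a rectangle $W_2$ in the third part.
On both rails $W_1$ lies strictly to the left of $W_2$.
Put $j=i_1-1$; then $f_{j-1}$ and $f_j$ lie strictly to the right of $W_2$.

Call a chord {\it good} if it joins a vertex of $R$ to a vertex of $R'$, both strictly
to the right of $W_2$.
Let $u$ be the leftmost vertex of $R$ that is an end of a good chord.
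Let $e^-$ and $e^+$ be the edges of $R$ to the left and to the right of $u$.
Since $f_{j-1}$ is good, $u$ lies strictly to the left of $u_j$.
If $uw$ is a good chord, then $w$ lies strictly to the left of $w_j$.
Otherwise both its ends would lie on the induced cell $X_j$, whose only chord is $f_j$.

Let $W$ be a $2$-cell that contains a good chord $uw$ and is disjoint from $W_2$.
Follow $\partial W$ from $u$ along $R$, and from $w$ along $R'$.
If either path goes left, it must meet a second chord before it reaches $W_2$.
If both go right, then one of them meets a second chord no later than at $u_j$ or $w_j$,
because a cell containing $u_j$ and $w_j$ contains $f_j$.
So by ($*$), $W$ is a rectangle.
Being disjoint from $W_2$, it lies to the right of $W_2$ on both rails.
Hence it is disjoint from $W_1$, and its second chord is good.
By the choice of $u$, the other edge of $W$ at $u$ is $e^+$ or a good chord.

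Now let $\Gamma_k$, for $k=1,2$, be the link of $u$ in the $2$-sphere
$\partial\bar W_k$.
It is a circuit.
Its vertices are the edges at $u$ that are disjoint from $W_k$, and its edges are the
$2$-cells at $u$ that are disjoint from $W_k$.
The circuit $\Gamma_2$ contains a good chord, and each neighbor of a good chord in
$\Gamma_2$ is a good chord or $e^+$.
So $\Gamma_2$ has no other vertices, and each of its edges is one of the cells $W$
considered above.
These are disjoint from $W_1$, so $\Gamma_2\subset\Gamma_1$.
But $e^-$ is a vertex of $\Gamma_1$ and not of $\Gamma_2$.
A circuit cannot properly contain another circuit, so we have a contradiction. \qed

\section{Infinitely many prohibited minors}\label{infinite}

In this section we prove Theorem \ref{family}.
As in the examples of \cite{Za} and \cite[6.5]{Ne}, we control which pairs of top cells
are disjoint by making the other pairs touch.
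To retain simple connectivity we do this by homotopies of the attaching maps, a device
used for a different purpose in \cite[1.19]{Me}.

\subsection{The construction}

Let $\Delta$ be the $2$-skeleton of the simplex with vertices
$x_1,x_2,x_3,y_1,y_2,y_3,c$.
Put $\sigma=x_1x_2x_3$ and $\tau=y_1y_2y_3$, and fix $k\ge2$.
We modify the graph of $\Delta$ in two places.
Replace the vertex $c$ by a path $J=p_1\dots p_k$, joining each $x_i$ to $p_1$ and each
$y_i$ to $p_k$.
Subdivide the edge $y_1x_1$ into a path $I=q_1\dots q_{k+1}$, with $q_1=y_1$ and
$q_{k+1}=x_1$.
The CW complex $P=P^2_k$ is obtained by attaching the following $2$-cells to this graph.
\begin{enumerate}
\item The $18$ {\it mixed} triangles, that is, those on the $x_i$ and $y_i$ other than
$\sigma$ and $\tau$.
\item The $15$ {\it cone cells}, one for each triangle containing $c$.
They are attached along $x_iy_jp_k\dots p_1$, along $x_ix_jp_1$ with a detour over $J$,
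and along $y_iy_jp_k$ with a detour over $J$.
Each of them contains all of $J$.
\item Cells $\sigma_1,\dots,\sigma_k$.
The cell $\sigma_i$ is attached along $\partial\sigma$ with the detour
$q_{k+1}\dots q_{i+1}$ and, if $i>1$, the detour $x_2p_1\dots p_{i-1}$.
\item Cells $\tau_1,\dots,\tau_k$.
The cell $\tau_j$ is attached along $\partial\tau$ with the detour $q_1\dots q_j$ and,
if $j<k$, the detour $y_2p_k\dots p_{j+1}$.
\end{enumerate}
The closed cells $\sigma_i$ and $\tau_j$ meet in $I$ iff $j\ge i+1$, and they meet in
$J$ iff $j\le i-2$.
So they are disjoint precisely for the $2k-1$ pairs with $j\in\{i-1,i\}$.
These pairs form the zigzag $\sigma_1,\tau_1,\sigma_2,\tau_2,\dots,\sigma_k,\tau_k$.
Its two ends $\sigma_1$ and $\tau_k$ are disjoint from $J$.

Let $\Delta^\#$ be $\Delta$ with $\sigma$ and $\tau$ each replaced by $k$ copies, again
denoted $\sigma_i$ and $\tau_j$.
Contracting $J$ and retracting the detours shows that $P\simeq\Delta^\#$.
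This is a wedge of $20+2(k-1)$ two-dimensional spheres.
Let $T$ be the join of $n-2$ three-point sets, and put $P^n_k=P*T$.
It has the homotopy type stated in Theorem \ref{family}.

\subsection{Proof of Theorem \ref{family}(i)}

We recall van Kampen's parity count.
The deleted join of $\Delta*T$ is a $(2n+1)$-sphere with the antipodal involution
(see \cite[\S3.1]{Me}).
For a generic map $\Delta*T\to\R^{2n}$, the crossings of disjoint $n$-simplices
correspond to the antipodal pairs of zeros of an equivariant map of this sphere to
$\R^{2n+1}$.
By the Borsuk--Ulam theorem their number is odd.

Detours are null-homotopic in their own images.
So there is a map $\iota\colon\Delta^\#\to P$ that sends each triangle into the
corresponding closed cell.
Suppose that $g$ embeds $P*T$ in $\R^{2n}$, and let $g'$ be a generic map close to
$g\circ(\iota*\id)$.
For $j\in\{i-1,i\}$, let $\Delta_{ij}\subset\Delta^\#$ be the copy of $\Delta$ containing
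$\sigma_i$ and $\tau_j$.
Add up the numbers of crossings of $g'$ on the $2k-1$ complexes $\Delta_{ij}*T$.
The total is odd.

Each $\sigma_i$ with $i>1$ and each $\tau_j$ with $j<k$ lies in exactly two of the
$\Delta_{ij}$.
So a pair of disjoint triangles of $\Delta^\#$ lies in an odd number of the $\Delta_{ij}$
only in the following cases:
\begin{itemize}
\item neither triangle is a copy of $\sigma$ or $\tau$;
\item one of them is $\sigma_1$ or $\tau_k$, and the other contains $c$;
\item they are $\sigma_i$ and $\tau_j$ with $j\in\{i-1,i\}$.
\end{itemize}
In each case the corresponding closed cells of $P$ are disjoint.
Hence their joins with disjoint simplices of $T$ have disjoint images under $g'$.
So the total is even, which is a contradiction. \qed

\subsection{Proof of Theorem \ref{family}(ii)}

\begin{lemma}\label{proper}
Every proper subpolyhedron of $P^n_k$ embeds in $S^{2n}$.
\end{lemma}

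\begin{proof}
Let $n=2$.
By Lemma \ref{collar} it suffices to embed $P-\rho$ for each $2$-cell $\rho$.
In each case we apply Lemma \ref{apex}.

{\it Case 1: $\rho=\sigma_i$ or $\rho=\tau_j$.}
Put $(p,q)=(p_i,q_i)$ if $\rho=\sigma_i$, and $(p,q)=(p_j,q_{j+1})$ if $\rho=\tau_j$.
Every other cell of type (3) or (4) contains $p$ or $q$, and every cone cell contains $p$.
Let $A$ be the union of the mixed triangles and the path $x_2p_1\dots p_ky_2$.
It embeds in the $3$-sphere $\partial\sigma*\partial\tau$, with the path running inside
a tetrahedron that contains the edge $x_2y_2$.
The first family consists of the cells through $p$.
The remaining cells outside $A$ pass through $q$ and have their boundaries in $A$.

In the other two cases, Lemma \ref{cloning} allows us to replace the cells of types (3)
and (4) by the two triangles $\sigma$ and $\tau$.
The complex then contains all $20$ triangles on the vertices $x_i,y_i$.
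The cone cells other than $\rho$ will form the first family.

{\it Case 2: $\rho$ is a mixed triangle.}
Let $\rho'$ be the triangle on the other three of these six vertices.
Take for $A$ the $2$-skeleton of the $3$-sphere $\partial\rho*\partial\rho'$.
The second family consists of $\rho'$ alone.

{\it Case 3: $\rho$ is the cone cell corresponding to a triangle $stc$.}
Let $\theta$ be the tetrahedron on the four vertices other than $s,t,c$.
Take for $A$ the $2$-skeleton of the $3$-sphere $\{s,t\}*\partial\theta$.
The second family consists of the four triangles on the $x_i,y_i$ that contain $st$.
Their only side outside $A$ is $st$, which lies on no cell of the first family.

\smallskip
We pass from $n$ to $n+1$ by the classical join construction (compare \cite{Gr}).
Triangulate $Q=P^n_k$, and let $\rho$ be an $n$-simplex.
Embed $Q-\rho$ in the equator of $S^{2n+1}$.
Add $\rho$ as the cone over $\partial\rho$ from the north pole, and add the cone over
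$Q-\rho$ from the south pole $t_1$.
Then suspend $Q$ in $S^{2n+2}=S^{2n+1}*\{t_2,t_3\}$.
This embeds $Q*\{t_1,t_2,t_3\}-\rho*t_1$.
All top simplices of the join are of this form up to renaming the $t_i$, so
Lemma \ref{collar} completes the step.
\end{proof}

Now let $X$ be a proper subpolyhedron of $P^n_k$ and $g\colon X\to Y$ a cell-like map.
If $n\ge3$, or if $g$ is collapsible, then $Y$ embeds in $S^{2n}$ by Lemma \ref{proper}
and Theorem \ref{quotients}.
So let $n=2$, let $Z$ be a non-collapsible point-inverse of $g$, and let $Z_0\subset Z$
be given by Lemma \ref{core}.

Every $2$-cell of $P$ has an edge that is not traversed by any detour.
For a cell of $Z_0$ this edge is not free, so it lies on a second cell of $Z_0$.
The two cells correspond to different triangles of $\Delta$.
Indeed, two copies of $\sigma$ or of $\tau$ carry a nonzero $2$-cycle, and $Z$ is
a contractible $2$-polyhedron.
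So every component of $Z_0$ contains at least four of the seven disjoint sets
\[
\{x_1\},\ \{x_2\},\ \{x_3\},\ \{y_1\},\ \{y_2\},\ \{y_3\},\ J .
\]
This has three consequences.
\begin{itemize}
\item $Z_0$ is connected. Since $Z$ is contractible, the graph in Lemma \ref{core} can be
collapsed as well, so $Z$ collapses onto $Z_0$.
\item $Z$ is the only non-collapsible point-inverse of $g$.
\item All $2$-cells of $P$ that are disjoint from $Z_0$ correspond to one triangle of
$\Delta$.
\end{itemize}
By the last of these, there are two vertices of the CW complex $P/Z_0$ such that every
$2$-cell passes through one of them.
So $P/Z_0$ embeds in $S^4$ by Lemma \ref{apex}, with $A$ the $1$-skeleton.
Hence so does $X/Z_0$.
Shrinking its collapsible subpolyhedron $Z/Z_0$, we obtain an embedding of $X/Z$ by
Theorem \ref{quotients}(a).

Finally, triangulate $g$, and let $N$ be the preimage of the derived star of the vertex
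$g(Z)$.
It is a regular neighborhood of $Z$.
Extend the restriction of $g$ to the closure of $X\but N$ conewise to a map $X/Z\to Y$.
Each point-inverse of this map is a point, or is homeomorphic to a point-inverse of $g$
other than $Z$.
So the map is collapsible, and $Y$ embeds in $S^4$ by Theorem \ref{quotients}(a). \qed

\end{document}
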